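\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Epistemic Pairwise Maximin Share:\\ A $7/8$-Approximation, and Existence for Four Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods satisfies \emph{epistemic pairwise maximin share} (EPMMS) if each agent can rearrange the goods she did not receive so that she obtains her pairwise maximin share against every other bundle. Feldman, Fiat, Nissan, and Ponitka introduced this notion and obtained a $4/5$-approximation for additive valuations. Feldman and Nissan raised the factor to $0.828$, and to $0.809$ in polynomial time.

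We prove three results for additive valuations.
\begin{enumerate}
\item A $7/8$-EPMMS allocation always exists. For every fixed $\varepsilon>0$, a $(7/8-\varepsilon)$-EPMMS allocation can be found in polynomial time.
\item An exact EPMMS allocation exists for any four agents. This answers a question of Feldman et al.
\item An exact EPMMS allocation exists whenever all agents but one belong to two types.
\end{enumerate}
\end{abstract}

\section{Introduction}

We consider the problem of dividing indivisible items fairly among $n$ agents with additive valuations. The \emph{pairwise maximin share} (PMMS) criterion of Caragiannis et al.~\cite{CKMPSW} asks that no agent could gain by pooling her bundle with another one, cutting the pool in two, and keeping the worse part. It is now known that PMMS allocations can fail to exist, even for three agents \cite{Aziz,BLLLT,Golz}.

This gives added importance to the epistemic relaxation, EPMMS, proposed by Feldman, Fiat, Nissan, and Ponitka~\cite{FFNP}. Here an agent is satisfied if PMMS holds for her under \emph{some} arrangement of the items outside her bundle. Their main theorem gives a $4/5$-EPMMS allocation in polynomial time. They also prove exact existence for three agents and for two types of agents, and they ask whether it holds in general, or even for four agents.

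The best approximation known so far is due to Feldman and Nissan~\cite{FN}. They show that $2(\sqrt2-1)$-EPMMS allocations exist, where $2(\sqrt2-1)\approx0.828$, and they reach $0.809$ in polynomial time. Their existence proof uses the lone divider method. It rests on a \emph{no-regret} property: after the removal of bundles that an agent rejects, she can still divide the remaining items into acceptable bundles. They show that this property fails for every larger factor. To go further along these lines, one must therefore control which bundles are removed.

\subsection{Our Results}

Our main result improves both the existential and the algorithmic guarantee.

\begin{restatable}[Additive Valuations]{theorem}{thmadditive}\label{thm:additive}
A $7/8$-EPMMS allocation exists in every additive instance. For every fixed $\varepsilon>0$, a $(7/8-\varepsilon)$-EPMMS allocation can be found in polynomial time.
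\end{restatable}

The algorithm is a lone divider procedure in which the divider is chosen with care. In each round, she is the agent who can keep the largest number of top items in distinct bundles. We prove a dichotomy for every other agent. Either the items that are large for her stay apart, or the remaining items are so coarse for her that a counting argument gives the no-regret property.

We then turn to exact EPMMS, and settle the first open case.

\begin{restatable}[Four Agents]{theorem}{thmfour}\label{thm:four}
Any four additive agents have an EPMMS allocation. The same is true for any four PMMS-feasible agents.
\end{restatable}

For additive valuations, our last result contains both the three-agent and the two-type EPMMS guarantees of~\cite{FFNP}.

\begin{restatable}[Two Types and One More Agent]{theorem}{thmtypes}\label{thm:types}
An EPMMS allocation exists if the valuations are additive, or more generally PMMS-feasible, and all agents but one belong to two types.
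\end{restatable}

We do not resolve exact existence for five or more arbitrary additive agents, and we do not claim that $7/8$ is optimal.

\subsection{Related Works}

\paragraph{PMMS.} For general additive valuations, the best achievable PMMS factor is at least $0.78$ \cite{Kurokawa} and at most $0.973$ \cite{FN}. For identical valuations, leximin partitions are PMMS \cite{BBKN}.

\paragraph{Epistemic Fairness.} Epistemic EFX was introduced by Caragiannis et al.~\cite{CGRSV}, who proved its existence for additive valuations through a reduction to identical rankings. Akrami and Rathi~\cite{AR} extended existence to monotone valuations using the lone divider method.

\paragraph{The Lone Divider.} We use the formulation of this method by envy-free matchings \cite{AHS}. Our no-regret lemma starts, as does that of \cite{FN}, from the most valuable rejected bundle. Requiring each of the divider's bundles to contain one top item is an idea from work on ordinal maximin shares \cite{HSS,ARe}. In our setting this requirement can be too costly for the divider, so we impose it only as far as some agent can afford it. Removing the $n$th and $(n+1)$st items is a standard reduction for maximin shares; see \cite{GT}.

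\section{Model and Preliminaries}

There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$, which is additive except in Section~\ref{sec:exact}. Bundles of a partition may be empty. We write $A+g$ and $A-g$ for $A\cup\{g\}$ and $A\setminus\{g\}$. When one agent is under discussion, we drop her index and also write $g$ for the value of item $g$.

\subsection{Fairness Notions}

Let $\mu_i(S)=\max_{T\subseteq S}\min\{v_i(T),v_i(S\setminus T)\}$ be agent $i$'s two-part maximin share of $S$.

\begin{definition}[EPMMS, \cite{FFNP}]
A bundle $A$ is \emph{$\alpha$-feasible} for agent $i$ if $M\setminus A$ has a partition into $n-1$ bundles such that $v_i(A)\ge\alpha\,\mu_i(A\cup C)$ for each of its bundles $C$. This partition is a \emph{certificate} for $A$. An allocation of $M$ is \emph{$\alpha$-EPMMS} if every agent's bundle is $\alpha$-feasible for her. We omit $\alpha$ when it equals $1$.
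\end{definition}

For disjoint bundles $A$ and $C$, we have
\begin{equation}\label{eq:basic}
\mu(A\cup C)\le\tfrac12\bigl(v(A)+v(C)\bigr),
\qquad\text{and}\qquad
\mu(A\cup C)\le v(A)\ \text{ if }|C|\le1 .
\end{equation}

\begin{definition}[Harmful and Packable Bundles]
A bundle $C$ \emph{harms} a disjoint bundle $A$ if $\mu(A\cup C)>\frac87v(A)$. A partition is \emph{harm-free} if none of its bundles harms another. A bundle $B$ is \emph{packable} if $M\setminus B$ has a partition into $n-1$ bundles, each of which has at most one item or has value at most $\frac97v(B)$.
\end{definition}

By \eqref{eq:basic}, $C$ can harm $A$ only if $|C|\ge2$ and $v(C)>\frac97v(A)$. In particular, packable bundles are $7/8$-feasible.

\subsection{Known Tools}

An instance has \emph{identical rankings} if the items can be listed as $g_1,\dots,g_m$ so that $v_i(g_1)\ge\dots\ge v_i(g_m)$ for all $i$. The words ``first'' and ``last'' refer to this list.

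\begin{proposition}[\cite{FFNP}]\label{prop:ordered}
Let $0<\alpha\le1$. If all additive instances with identical rankings have $\alpha$-EPMMS allocations, then so do all additive instances. The implication preserves polynomial-time computability.
\end{proposition}

\begin{proposition}[\cite{AHS}]\label{prop:matching}
Consider a bipartite graph between $r\ge1$ agents and $r$ bundles, in which some agent is adjacent to all bundles. One can find in polynomial time a nonempty matching such that no unmatched agent is adjacent to a matched bundle.
\end{proposition}

\begin{proposition}[\cite{HS}]\label{prop:dual}
Fix $\delta>0$. Given items of size at most $c$, one can pack them in polynomial time into bins of capacity $(1+\delta)c$, using no more bins than an optimal packing with capacity $c$.
\end{proposition}

\section{Structural Insights}

Throughout this section, the instance has identical rankings and all item values are positive. We fix one agent.

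\subsection{Removing a Pair}

\begin{lemma}[Pair Removal]\label{lem:pair}
Let $m>n\ge2$, $R=\{g_n,g_{n+1}\}$, and $0<\alpha\le1$. A bundle $A$ that is $\alpha$-feasible in the instance with $n-1$ agents and items $M\setminus R$ is also $\alpha$-feasible in the original instance.
\end{lemma}

\begin{proof}
We add $R$ to the certificate of $A$, which has $n-2$ bundles. Suppose that $A$ contains an item $g\in\{g_1,\dots,g_{n-1}\}$. In any split of $A\cup R$, one side has at most one of $g,g_n,g_{n+1}$, so $\mu(A\cup R)\le v(A)$. Otherwise, some bundle $C$ of the certificate contains two of $g_1,\dots,g_{n-1}$, and then $\mu(A\cup R)\le\mu(A\cup C)$.
\end{proof}

\subsection{Stable Separated Partitions}

\begin{definition}[Separation and Stability]
Let $H\subseteq M$ and $1\le\ell\le r$. The first $\min\{\ell,|H|\}$ items of $H$ are its \emph{leaders}. A partition of $H$ into $r$ bundles is \emph{$\ell$-separated} if no bundle contains two leaders. A \emph{move} repartitions two or three bundles into the same number of bundles, so that the partition stays $\ell$-separated and each new value lies strictly between the smallest and the largest of the old values. The partition is \emph{stable} if it has no move.
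\end{definition}

A repartition of two bundles that respects separation is a move as soon as both new values exceed the smaller old value. This has two consequences. First, a stable $1$-separated partition is harm-free. Second, if $A$ and $C$ are distinct bundles of a stable partition, $c\in C$ is a non-leader, and $S\subseteq A$ contains no leader, then
\begin{equation}\label{eq:swap}
v(S)<c\quad\Longrightarrow\quad c-v(S)\ge v(C)-v(A),
\end{equation}
since otherwise exchanging $S$ and $c$ is a move. Taking $S=\emptyset$ gives
\begin{equation}\label{eq:drop}
v(C-c)\le v(A).
\end{equation}

A move never lowers the minimum bundle value. It strictly lowers the sum of the squared bundle values, because the old values strictly majorize the new ones. For integer values, repeated moves therefore reach a stable partition within $v(H)^2$ steps. The subset-sum dynamic program, applied to every two or three bundles, finds a move and tests harm-freeness in time polynomial in $r$ and $v(H)$.

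\subsection{When Separation Is Costly}

Separation may prevent a stable partition from being harm-free. The next lemma shows that this happens only in rigid instances.

\begin{definition}[Light Bundles]
Let $b>0$. A bundle is \emph{$b$-light} if it has at most one item, or consists of two items of value at most $\frac79b$ each, or has value at most $b$.
\end{definition}

\begin{lemma}[Costly Separation]\label{lem:coarse}
Let $P$ be a stable $\ell$-separated partition of $H$ into $r$ bundles. Let $b>0$, and suppose that any two leaders are together worth more than $\frac{26}{21}b$. If $P$ is not harm-free, then $H$ has no partition into $r$ bundles that are all $b$-light.
\end{lemma}

\begin{proof}
Suppose that $C\in P$ harms $A\in P$. Let $(T,T')$ be a split of $A\cup C$ with both sides worth more than $\frac87v(A)$. This split is not a move, so there are leaders $p\in A$ and $x\in C$ on the same side, say $T'$. Scale the values and $b$ so that $v(A)=1$, and write $v(C)=1+D$. Then $D>\frac27$. By \eqref{eq:drop}, every item of $C-x$ is worth at least $D$.

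\medskip\noindent\textbf{Step 1: the bundles $A$ and $C$.}
Since $v(T)>1$, the set $T$ contains an item $t\in C-x$. Exchanging $t$ with either $p$ or $x$ separates the two leaders and does not lower $v(T)$. By stability, it lowers $v(T')$ to at most $1$. Hence
\[
p,\,x>t+\tfrac17>\tfrac37 .
\]
If $|C|\ge4$, then removing a non-leader from $C$ leaves more than $\frac37+\frac47=1$, contrary to \eqref{eq:drop}. Moreover, $T$ contains at least two items of $C-x$, since otherwise $v(T)\le v(A-p)+p=1$. Thus $C=\{x,y,z\}$ with $y,z\in T$ and $y\ge z\ge D$. By \eqref{eq:drop}, $x+y\le1$. It follows that $x<\frac57$ and $y\le\frac12<2D$.

Exchanging $p$ and $x$ is a move if $0<x-p<D$. Since $x-p<\frac27$, we conclude that $x\le p$.

By \eqref{eq:swap}, no subset of $A-p$ has value strictly between $y-D$ and $y$. Let $Z$ be the set of items of $A-p$ worth less than $y$. Each is worth at most $y-D$, and $2(y-D)<y$. Adding them one at a time shows that $v(Z)\le y-D$. Therefore
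\[
y+z+v(Z)\le 2y+z-D=1+y-x\le1 .
\]
So $T$ contains an item of $A-p$ worth at least $y$.

Put $q=v(T\cap A)$. Then $q\ge y$ and $x\le p\le1-q$. We have
\[
q+y+z=v(T)>\tfrac87
\qquad\text{and}\qquad
2(1-q)\ge(1-q)+x=v(T')>\tfrac87 .
\]
The second inequality gives $q<\frac37$, and the first then gives $y+z>\frac57$. Hence
\begin{equation}\label{eq:y}
\tfrac5{14}<y<\tfrac37 .
\end{equation}
Since $z\le y\le q$, we also have $q+y\ge\frac23v(T)>\frac{16}{21}$. Thus $p+x\le(1-q)+(1-y)<\frac{26}{21}$, and the assumption on the leaders yields $b<1$.

\medskip\noindent\textbf{Step 2: the bundles of $P$ have total weight more than $4r$.}
Let $\rho=v(C)-y$. By \eqref{eq:y}, $\rho>\frac67>2y$. Give each item $g$ the weight
\[
w(g)=\begin{cases}
4& g\ge\rho,\\
2& y\le g<\rho,\\
1& D\le g<y,\\
0& g<D.
\end{cases}
\]
By Step 1, $w(A)\ge4$ and $w(C)\ge5$. We show that $w(E)\ge4$ for every other bundle $E\in P$. By \eqref{eq:swap},
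\begin{equation}\label{eq:rho}
v(E\setminus S)\ge\rho\quad\text{for every set $S\subseteq E$ of non-leaders with }v(S)<y .
\end{equation}
In particular, $E$ is nonempty. Let $e$ be its first item, and let $E'=E-e$, which contains no leader. If $v(E')<y$, then $e\ge\rho$ by \eqref{eq:rho}. If $E'$ has an item worth at least $y$, then also $e\ge y$. In both cases $w(E)\ge4$. So assume that $v(E')\ge y$ and that all items of $E'$ are worth less than $y$. Then $|E'|\ge2$.

We claim that every $u\in E'$ is worth at least $D$. Suppose that $u<D$. Then $v(E'-u)>y-D$, so we may take an inclusion-minimal $S\subseteq E'-u$ with $v(S)>y-D$. Either $S$ is a single item or $v(S)\le2(y-D)$, so $v(S)<y$. Replace $A,C,E$ by
\[
A+u,\qquad (C-y)\cup S,\qquad \bigl((E-u)\setminus S\bigr)+y .
\]
The first two values lie strictly between $1$ and $1+D$. The third is at least $\rho-u+y>1$ by \eqref{eq:rho}, and at most $1-v(S)+y<1+D$ by \eqref{eq:drop}. This is a move, a contradiction, and the claim follows.

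If $e\ge y$, we now have $w(E)\ge2+1+1$. If $e<y$, apply \eqref{eq:rho} to a single item of $E'$. The other items of $E$ are together worth more than $2y$, so there are at least three of them. Thus $E$ has at least four items of weight $1$.

\medskip\noindent\textbf{Step 3: a $b$-light bundle has weight at most $4$.}
This is clear for a single item, and for two items of value at most $\frac79b<\rho$. It remains to check that a bundle of weight at least $5$ is worth more than $1$, and hence more than $b$. If it has an item of weight $4$, it is worth at least $\rho+D>1$. If not, and it has two items of weight $2$, it is worth at least $2y+D>1$, by \eqref{eq:y}. Otherwise it has at least four items of positive weight, and is worth at least $4D>1$.

Steps 2 and 3 together prove the lemma.
\end{proof}

\section{Approximating EPMMS for Additive Valuations}

In this section we prove our main result.

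\thmadditive*

We first treat small integer values, and obtain the theorem by rounding in Section~\ref{sec:rounding}.

\begin{proposition}[Identical Rankings and Integer Values]\label{prop:main}
Fix $0<\delta\le\frac18$. Given an instance with identical rankings and positive integer item values, Algorithm~\ref{alg:main} returns a $(7/8-\delta)$-EPMMS allocation. Its running time is polynomial in $n$, $m$, and the largest item value.
\end{proposition}

\subsection{The Algorithm}

We use the following test for an agent and a bundle $B$. Let $c=\frac97v(B)$. Put each item of $M\setminus B$ worth more than $c$ in a bin of its own, and pack the other items of $M\setminus B$ by Proposition~\ref{prop:dual}. The agent \emph{accepts} $B$ if at most $n-1$ bins are used. She thus accepts every packable bundle. By \eqref{eq:basic}, every bundle she accepts is feasible for her with factor $14/(16+9\delta)\ge 7/8-\delta$.

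\begin{algorithm}[t]
\caption{Lone Divider with Maximal Separation}\label{alg:main}
\KwIn{An instance with identical rankings and positive integer values.}
\KwOut{A $(7/8-\delta)$-EPMMS allocation.}
\lIf{$n=1$}{give $M$ to the agent and stop}
\lIf{$m\le n$}{give the items to distinct agents and stop}
\If{some agent accepts $\{g_n,g_{n+1}\}$}{
give her this pair, recurse on the other agents and items, and stop\;\label{line:pair}}
\While{some agent has no bundle}{
Let $r$ be the number of such agents, and let $H$ be the set of unallocated items\;
\ForEach{remaining agent $i$}{
Compute an $r$-separated partition $P_i^r$ of $H$ into $r$ bundles that is stable for $v_i$\;
For each $1\le\ell<r$, obtain a stable $\ell$-separated partition $P_i^\ell$ by moves from $P_i^r$\;}
Choose $(i,\ell)$ with $\ell$ maximal such that $P_i^\ell$ is harm-free for $i$; call $i$ the divider\;\label{line:divider}
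Join $i$ to all bundles of $P_i^\ell$, and each other remaining agent to those she accepts\;
Find a matching as in Proposition~\ref{prop:matching}, and allocate the matched bundles\;}
\end{algorithm}

We call each iteration of the while loop a \emph{round}. In the rounds, $n$ and $M$ denote the agents and items present when the loop begins, and acceptance always refers to that instance. Line~\ref{line:divider} is well defined because $P_i^1$ is harm-free. The divider is adjacent to every bundle, so she is matched. Consequently, an agent who remains has never been the divider, and no bundle allocated in an earlier round is packable for her.

\subsection{The No-Regret Lemma}

We must show that the divider is not harmed by the bundles allocated before her turn.

\begin{lemma}[No Regret]\label{lem:noregret}
Suppose that agent $i$ remains at the start of some round. Let $b$ be her largest value for a bundle allocated in an earlier round, or $0$ in the first round. Then every bundle of $P_i^r$ is worth at least $\frac79b$ to her.
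\end{lemma}

The proof is by contradiction and has three steps. We first show that if $P_i^r$ has a poor bundle, then all bundles, allocated or not, are $b$-light. Lemma~\ref{lem:coarse} then implies that agent $i$ could always afford to separate her large items, so every divider did separate them. Finally, we use this separation to show that a bundle she did not accept is packable.

\begin{proof}
All values are those of agent $i$. Let $Q=P_i^r$, let $A$ be its least valuable bundle, and let $a=v(A)$. Suppose that $a<\frac79b$, and scale so that $b=1$. Let $B$ be a previously allocated bundle of value $1$, and let $R=\{g_n,g_{n+1}\}$. Neither $B$ nor $R$ is packable. Let $\Sigma$ be the partition of $M$ into $n$ bundles that consists of $Q$ and the bundles of the earlier rounds.

\medskip\noindent\textbf{Step 1: every bundle of $\Sigma$ is $1$-light.}
If $F\in Q$ has at least two items, its last item $u$ is not a leader, so $v(F-u)\le a$ by \eqref{eq:drop}. Hence both items of a two-item bundle of $Q$ are worth at most $a$, and a larger bundle of $Q$ is worth at most $\frac32a<\frac76$.

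Since $B$ is not packable, some bundle of $\Sigma$ has at least two items and value more than $\frac97$. It must be a pair $\{x,y\}\in Q$. In particular $|H|>r$, so every bundle of $Q$ has exactly one leader. Let $x$ be the leader of this pair. Then
\[
\tfrac9{14}<x\le a\qquad\text{and}\qquad y>\tfrac97-\tfrac79>\tfrac12 .
\]

Suppose that some $F\in Q$ has at least three items and $v(F)>1$. Let $u\le u'$ be its last two items, and let $F'=F-u-u'$. From $v(F-u)\le a$ we get $\frac29<u\le u'\le\frac a2$ and $v(F')<\frac59<x$. Also $v(F')\ge\frac13v(F)>\frac13$. Therefore the three bundles
\[
A+u,\qquad \{x,u'\},\qquad F'+y
\]
all have values strictly between $a$ and $x+y$, and each has one leader. Replacing $A$, $\{x,y\}$, and $F$ by them is a move, a contradiction. Thus all bundles of $Q$ are $1$-light. The other bundles of $\Sigma$ are worth at most $1$, so they are $1$-light too.

We record one more fact. The leader $p$ of $A$ satisfies $p\ge y>\frac12$. The repartition of $A\cup\{x,y\}$ into $\{p,y\}$ and $(A-p)+x$ is not a move, so
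\begin{equation}\label{eq:spare}
v(A-p)\le a-x<\tfrac79-\tfrac9{14}<\tfrac16 .
\end{equation}

\medskip\noindent\textbf{Step 2: the large items are separated.}
Let $\lambda$ be the largest index in $\{2,\dots,n\}$ with $g_{\lambda-1}+g_\lambda>\frac{26}{21}$, or $\lambda=1$ if there is none. Let $L=\{g_1,\dots,g_\lambda\}$. We claim that no bundle of $\Sigma$ contains two items of $L$.

At the start of round $t$, let $H_t$ be the set of unallocated items, let $r_t$ be the number of remaining agents, and let $k_t=|L\cap H_t|$. The items of $L\cap H_t$ are the first $k_t$ items of $H_t$. Initially $k_1\le n=r_1$.

Consider an earlier round $t$ with $k_t\le r_t$. The set $H_t$ is a union of $r_t$ bundles of $\Sigma$, all of them $1$-light. If $k_t\ge2$, then Lemma~\ref{lem:coarse} shows that agent $i$'s partition $P_i^{k_t}$ in round $t$ was harm-free. Line~\ref{line:divider} therefore chose $\ell\ge k_t$, and the divider's partition had at most one item of $L$ in each bundle. The same conclusion is trivial if $k_t\le1$. Its unmatched bundles show that $k_{t+1}\le r_{t+1}$.

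By induction, every allocated bundle has at most one item of $L$, and at most $r$ items of $L$ remain now. As $Q$ is $r$-separated, the claim follows.

\medskip\noindent\textbf{Step 3: one of $B$ and $R$ is packable.}
Call an item \emph{big} if it is worth more than $\frac12$. A big item is \emph{movable} if it is worth at most $\frac79$, and \emph{medium} if it is worth at most $\frac{13}{21}$. A bundle of $\Sigma$ is \emph{free} if it has no big item, and a \emph{double} if it has more than one. By Step 1, a double consists of exactly two movable items, and a free bundle is worth at most $1$. Let $d\ge1$ be the number of doubles and $f$ the number of free bundles. There are $n+d-f$ big items.

By Step 2, every double has an item outside $L$, so all items of $L$ are big. If $\lambda=n$, then each bundle has exactly one item of $L$, so $f=0$ and $g_n\le\frac79$. If $\lambda<n$, then every item outside $L$ is worth at most $\frac{13}{21}$, and $g_{n-1}+g_n\le\frac{26}{21}$. In either case,
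\begin{equation}\label{eq:facts}
g_n\le\tfrac79;\qquad\text{if $f\ge1$, then each double has a medium item and }g_{n-1}+g_n<\tfrac97 .
\end{equation}

Each free bundle $E$ has a partition with $\frac12\ge v(E_1)\ge v(E_2)\ge v(E_3)$. Indeed, fill bins of capacity $\frac12$ one after another. Two consecutive nonempty bins hold more than $\frac12$, so at most three bins are used. Note that $v(E_3)\le\frac13$ and $v(E_2\cup E_3)\le\frac23$. We will use
\begin{equation}\label{eq:fit}
\tfrac12+\tfrac79<\tfrac97\qquad\text{and}\qquad\tfrac23+\tfrac{13}{21}=\tfrac97 .
\end{equation}

\textbf{Case 1:} there are at least $d$ free bundles other than $B$.
Match each double with one such bundle $E$. Add its medium item to $E_2\cup E_3$ and its other item to $E_1$. By \eqref{eq:fit} and Step 1, every bundle now has at most one item or value at most $\frac97$. The bundle $B$ is unchanged, so it is packable, a contradiction.

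\smallskip
Otherwise, either $f=d$ and $B$ is free, or $f<d$. Put $h=d-1$ in the former case and $h=f$ in the latter. We begin both cases with the same construction.

Take all movable items out of $\Sigma$. The doubles become empty. A bundle that loses exactly one item becomes a \emph{slot}; by Step 1, its remaining value is at most $\frac12$. Next, take $h$ of the emptied doubles and $h$ free bundles, avoiding $B$ in the former case. Replace each such double and free bundle $E$ by the two slots $E_1$ and $E_2\cup E_3$. If $h\ge1$, transfer one of the sets $E_3$ to the slot $A-p$, whose value stays below $\frac12$ by \eqref{eq:spare}.

We still have $n$ bundles, and $d-h$ of the emptied doubles are unused. All slots are worth at most $\frac12$, except for $\max\{h-1,0\}$ \emph{tight} slots, which are worth at most $\frac23$. The number of movable items equals the number of slots plus $2(d-h)$. By \eqref{eq:fit}, a tight slot can take a medium item, and any other slot can take any movable item, without exceeding $\frac97$. Every bundle that we have not touched has at most one item or value at most $1$.

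\textbf{Case 2:} $f=d$ and $B$ is free.
The big items are exactly $g_1,\dots,g_n$. Since a double exists, the last two of them are movable. Put $g_{n-1}$ and $g_n$ in the one unused double; by \eqref{eq:facts}, its value is less than $\frac97$. At least $d-2=h-1$ medium items remain, enough for the tight slots. Distribute the remaining movable items, one per slot. The bundle $B$ is unchanged, so it is packable, a contradiction.

\textbf{Case 3:} $f<d$.
Both items of $R$ are big, so $v(R)>1$, and both are movable by \eqref{eq:facts}. Put $R$ in one of the $d-f$ unused doubles. Put the big items $g_{n+2},\dots,g_{n+d-f}$ in the other $d-f-1$, one in each, and regard these as additional slots. Each of them is worth at most $\frac12v(R)$, so it can take a movable item without exceeding $\frac97v(R)$. There are now as many slots as remaining movable items. If $f\ge1$, then at least $d-(d-f+1)=h-1$ medium items remain, by \eqref{eq:facts}. If $f=0$, there are no tight slots. Filling the slots shows that $R$ is packable, a contradiction.
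\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $n$. The cases $n=1$ and $m\le n$ give exact EPMMS, by \eqref{eq:basic}. If Line~\ref{line:pair} is executed, the claim follows from the induction hypothesis and Lemma~\ref{lem:pair}.

Otherwise, consider a round with divider $i$ and partition $P_i^\ell$. Moves do not lower the minimum value, so by Lemma~\ref{lem:noregret} each bundle $A\in P_i^\ell$ has $v_i(A)\ge\frac79b$. Hence no previously allocated bundle harms $A$. No bundle of $P_i^\ell$ harms $A$ either, so $A$ is $7/8$-feasible for $i$. Every other matched agent receives a bundle that she accepts.

Each round serves at least one agent, and the last round allocates all remaining items. There are thus at most $n$ rounds, each with at most $n^2$ local searches and $n^2$ acceptance tests. This gives the bound on the running time.
\end{proof}

\subsection{From Integer Values to General Values}\label{sec:rounding}

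\begin{proof}[Proof of Theorem~\ref{thm:additive}]
By Proposition~\ref{prop:ordered}, we may assume identical rankings. We may also assume $m>n\ge2$. Fix $0<\delta\le\frac18$. We replace each valuation $v$ by a valuation $v'$ with the same ranking. Let $\tau=v(g_n)$.

If $\tau=0$, every bundle is feasible for $v$, since the at most $n-1$ items of positive value can go to distinct bundles of a certificate. In this case we let $v'(g)=1$ for all $g$. If $\tau>0$, we set $\eta=\delta\tau/m$ and define additive valuations by
\[
\bar v(g)=\min\{v(g),2m\tau\},\qquad v'(g)=\eta\bigl(\lfloor\bar v(g)/\eta\rfloor+1\bigr).
\]
In units of $\eta$, the values $v'(g)$ are positive integers of size at most $2m^2/\delta+1$. Proposition~\ref{prop:main} therefore gives, in polynomial time, an $\alpha$-EPMMS allocation for the new valuations, where $\alpha=7/8-\delta$. Consider an agent with $\tau>0$, and let $A$ be her bundle. We show that $A$ is $(\alpha-\delta)$-feasible for $v$.

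Either $A$ contains one of $g_1,\dots,g_n$, or a bundle of its certificate contains two of them. In both cases $v'(A)\ge\alpha\tau$. Hence $\bar v(A)\ge v'(A)-\delta\tau\ge(1-\delta/\alpha)v'(A)$. Since $\bar v\le v'$, the same certificate shows that $A$ is $(\alpha-\delta)$-feasible for $\bar v$.

If $v(A)<m\tau$, then $\bar v(A)=v(A)$, and any set containing a capped item has $\bar v$-value at least $2m\tau>v(A)/(\alpha-\delta)$. A split that violates the certificate under $v$ would thus violate it under $\bar v$. So the certificate is valid for $v$.

If $v(A)\ge m\tau$, then $A$ contains one of $g_1,\dots,g_{n-1}$, because the other items are together worth less than $m\tau$. We can then partition $M\setminus A$ into at most $n-2$ singletons and one bundle worth less than $v(A)$. So $A$ is feasible.

We have computed a $(7/8-2\delta)$-EPMMS allocation, which proves the algorithmic statement. There are only finitely many allocations and certificates, so one choice of them works for arbitrarily small $\delta$. This allocation is $7/8$-EPMMS.
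\end{proof}

\section{EPMMS for Four Agents and for Two Types Plus One Agent}\label{sec:exact}

In this section all guarantees are exact, and rankings need not be identical. A monotone valuation $v_i$ is \emph{PMMS-feasible} \cite{AACGMM,FFNP} if
\[
\mu_i(A\cup C)\le\max\{v_i(A),v_i(C)\}\qquad\text{for all disjoint }A,C .
\]
Additive valuations have this property, and it is all that we assume. Our basic tool is the following step from the two-type argument of \cite{FFNP}.

\begin{lemma}[Recutting]\label{lem:recut}
In any partition of $M$ into $n$ bundles, the union of the $k$ bundles that agent $i$ values most can be partitioned into $k$ bundles that are feasible for her. In particular, her favorite bundle is feasible for her. Ties may be broken arbitrarily.
\end{lemma}

\begin{proof}
Take a partition of the union into $k$ bundles that lexicographically maximizes the increasingly sorted vector of her values. Let $A$ be one of these bundles. If $C$ is another one, then $\mu_i(A\cup C)\le v_i(A)$, since otherwise repartitioning $A\cup C$ would improve the vector. Moreover, $A$ is worth at least the least valuable of the $k$ original bundles. Hence $v_i(A)\ge v_i(C)$ for every untouched bundle $C$, and $\mu_i(A\cup C)\le v_i(A)$ by PMMS-feasibility.
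\end{proof}

We begin with four agents.

\thmfour*

The proof uses two lemmas, in both of which $n=4$.

\begin{lemma}[Serving Two Agents]\label{lem:two}
Let $P$ be a partition of $M$ into four bundles, let $W\in P$ be feasible for agent $i$, and let $j\ne i$. There is another bundle $X\in P$ such that $W\cup X$ splits into a feasible bundle for $i$ and a feasible bundle for $j$. If some $Z\ne W$ is a least valuable bundle of $P$ for both agents, we may take $X\ne Z$.
\end{lemma}

\begin{proof}
Break ties so that $Z$, if given, is ranked last. If the favorite bundle of $j$ is some $X\ne W$, give $X$ to $j$ and $W$ to $i$. Otherwise $W$ is feasible for $j$. Let $Y$ be her second favorite bundle, and recut $W\cup Y$ into two bundles $Y_1,Y_2$ that are feasible for her.

Agent $i$ takes her favorite bundle of the resulting partition. She need not take $Z$, because the other untouched bundle is at least as valuable to her. If she takes $Y_1$ or $Y_2$, then $j$ takes the other, and $X=Y$. If she takes an untouched bundle $X$, then $j$ takes $W$.
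\end{proof}

\begin{lemma}[Completion]\label{lem:complete}
Let $(W,R_1,R_2,R_3)$ be a partition of $M$, and let $i,j,k$ be distinct agents. Suppose that $W$ is feasible for $i$, that $R_1,R_2,R_3$ are feasible for $j$, and that $k$ values two of $R_1,R_2,R_3$ at least as much as $W$. Then an EPMMS allocation exists.
\end{lemma}

\begin{proof}
Relabel so that $R_1$ and $R_2$ are the favorite and second favorite bundles of $k$. Then $R_1$ is feasible for her, and she can recut $R_1\cup R_2$ into feasible bundles $Q_1,Q_2$. Apply Lemma~\ref{lem:two} to the partition $(W,Q_1,Q_2,R_3)$. This serves $i$ and the fourth agent from $W\cup X$.

If $X=R_3$, give $R_1$ to $k$ and $R_2$ to $j$. If $X$ is one of $Q_1,Q_2$, give the other one to $k$, and give $R_3$ to $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that there is no EPMMS allocation. Call a bundle $W$ \emph{removable} if there are distinct agents $i,j\in\{1,2,3\}$ such that $W$ is feasible for $i$, and $M\setminus W$ has a partition into three bundles feasible for $j$. By Lemma~\ref{lem:recut} with $k=3$:
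\begin{itemize}
\item[($*$)] If a bundle of a partition of $M$ into four bundles is feasible for one of the agents $1,2,3$, and is least valuable for another one of them, then it is removable.
\end{itemize}
Agent $1$ has a partition of $M$ into four feasible bundles, so a removable bundle exists. Choose a removable bundle $W$ that \emph{minimizes} $v_4(W)$. Rename the first three agents so that $W$ is feasible for agent $1$, and $M\setminus W$ has a partition $(R_1,R_2,R_3)$ into bundles feasible for agent $2$. We work in the partition $(W,R_1,R_2,R_3)$.

By Lemma~\ref{lem:complete}, each of agents $3$ and $4$ strictly prefers $W$ to at least two of $R_1,R_2,R_3$. In particular, one of these bundles, say $R_1$, is least valuable for agent $3$. By ($*$), $R_1$ is removable, so $v_4(R_1)\ge v_4(W)$. It follows that
\[
v_4(R_1)\ge v_4(W)>\max\{v_4(R_2),v_4(R_3)\}.
\]
Thus $R_1$ is feasible for agent $4$. By the choice of $W$, neither $R_2$ nor $R_3$ is removable.

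If $R_2$ or $R_3$ were a favorite bundle of agent $3$, we could give it to her, give the other one to agent $2$, give $W$ to agent $1$, and give $R_1$ to agent $4$. So her favorite bundle is $W$, and $W$ is feasible for her.

We may therefore apply Lemma~\ref{lem:complete} with $(i,j,k)=(3,2,1)$. It shows that agent $1$ strictly prefers $W$ to at least two of $R_1,R_2,R_3$. Her least valuable bundle is then one of these three. By ($*$), it is neither $R_2$ nor $R_3$, so it is $R_1$.

Now $R_1$ is least valuable for both agents $1$ and $3$. Lemma~\ref{lem:two} serves these two agents from $W\cup X$, for some $X\in\{R_2,R_3\}$. Agent $2$ takes the other one of $R_2,R_3$, and agent $4$ takes $R_1$. This allocation is EPMMS, a contradiction.
\end{proof}

We close with the result for agent types.

\thmtypes*

\begin{proof}
Let the two types have $s$ and $t$ agents, so that $n=s+t+1$. By Lemma~\ref{lem:recut}, $M$ has a partition $(X_1,\dots,X_n)$ into bundles feasible for the first type. Order these bundles by decreasing value for the second type. Recut $X_1\cup\dots\cup X_{t+1}$ into $t+1$ bundles feasible for the second type. The additional agent takes her favorite bundle of the resulting partition.

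If she takes one of the new bundles, the second type receives the other $t$ new bundles, and the first type receives $X_{t+2},\dots,X_n$. Otherwise she takes some $X_h$ with $h\ge t+2$. In that case we discard the new bundles, and instead recut $X_1\cup\dots\cup X_t$ for the second type. The first type receives the $s$ bundles among $X_{t+1},\dots,X_n$ other than $X_h$. In both cases every agent has a feasible bundle.
\end{proof}

\section{Conclusions and Open Problems}

We have raised the EPMMS guarantee for additive valuations to $7/8$, and proved exact existence for four agents and for two types with one further agent. Whether exact EPMMS allocations exist for all additive instances remains open. The smallest unresolved number of agents is five, and the case of three types with arbitrary multiplicities is open as well.

Our analysis uses the constant $7/8$ tightly in two places: in bounding the size of the harmful bundle in Lemma~\ref{lem:coarse}, and in the equality in \eqref{eq:fit}. A better factor by this method would require extending both arguments. It would also be interesting to attain $7/8$ in polynomial time, without the loss of $\varepsilon$.

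\end{document}
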